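\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^{\frown}}

\begin{document}

\title{On the regularity of $\Theta$ in derived models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gappo and Sargsyan: the derived model of a self-iterable universe at an inaccessible limit of Woodin cardinals satisfies $\mathsf{AD}_{\R}+$``$\Theta$ is regular.'' Both conclusions follow from one boundedness lemma, which says that no function on the reals in the derived model is cofinal in the Wadge ranks of $\Hom^*$. The argument takes place in a countable elementary submodel, starts from the definition of self-iterability, and uses the Unique Branch Hypothesis only in $V$.
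\end{abstract}

\section{Introduction}

Models of $\mathsf{AD}_{\R}+$``$\Theta$ is regular'' are the ground models over which Woodin forces $\mathsf{MM}^{++}(\mathfrak{c})$ in \cite{WoodinBook}. Woodin proved this theory consistent using a supercompact cardinal, and Sargsyan \cite{Sar} brought the upper bound below a Woodin limit of Woodin cardinals by analyzing derived models of hod mice. Gappo and Sargsyan \cite{GS} then found that the derived model computation needs only a coarse property of hod mice, the self-iterability of Sargsyan and Trang \cite{SarTr}. For least branch hod mice, the $\mathsf{AD}_{\R}$ part is due to Steel \cite{CPMP}. See \cite{GMS, SY} for extensions to larger models.

The proof in \cite{GS} builds on the results of \cite{SarTr} about interpreting the iteration strategy of $V$ in generic extensions. Its main lemma shows, by an iteration of $V$ of uncountable length, that the strategy for one window is not ordinal definable from the strategy for the preceding window and a real. From this it deduces in turn that the strategies are Wadge cofinal in the derived model, that $\mathsf{AD}_{\R}$ holds, and that $\mathsf{DC}$ holds. A second iteration argument then shows that $\Theta$ is regular.

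The purpose of this paper is to show that the last of these arguments can replace all the others. We run it for the Wadge height $\theta$ of $\Hom^*$, without knowing that $\theta=\Theta$. It shows that the derived model has no cofinal map from its reals to $\theta$, and the whole theorem follows in a few lines. Two further changes keep the supporting work short. First, we work in a countable hull, where the strategy of $V$ already acts on all the trees we need. So we never extend that strategy to a generic extension of $V$, and a single sequence of $\omega$ genericity iterations suffices. Second, to see that the resulting embedding $i$ preserves $\Hom^*$, we prove only one inclusion. The other comes from the inequality $i(\theta)\geq\theta$.

We fix some notation. A pair of trees $(T_0,T_1)$ is \emph{$\lambda$-absolutely complementing} if $p[T_0]=\R\setminus p[T_1]$ in every generic extension by a poset of size $<\lambda$. Let $\lambda$ be an inaccessible limit of Woodin cardinals and let $g\subseteq\Coll(\omega,{<}\lambda)$ be generic. Then $\R^*=\R^{V[g]}=\bigcup_{\alpha<\lambda}\R^{V[g\rest\alpha]}$, and $\Hom^*$ consists of the sets $p[T_1]\cap\R^*$ where $(T_0,T_1)$ is a $\lambda$-absolutely complementing pair of some $V[g\rest\alpha]$, $\alpha<\lambda$. The \emph{derived model} at $\lambda$ is $L(\R^*,\Hom^*)$. We use the following two theorems, as does \cite{GS}.

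\begin{thm}[Woodin; see \cite{St09}]\label{dmt}
The derived model satisfies $\mathsf{AD}^+$, and $\Hom^*$ is the class of its Suslin and co-Suslin sets. Every set projective in a member of $\Hom^*$ belongs to $\Hom^*$.
\end{thm}

\begin{thm}[Martin, Woodin; see \cite{Larson}]\label{mw}
If $\mathsf{AD}$ holds and every set of reals is Suslin, then $\mathsf{AD}_{\R}$ holds.
\end{thm}

Besides these we need Woodin's extender algebra and basic facts about Wadge degrees, the Levy collapse \cite{Solovay} and copying iteration trees \cite{IT}. We prove the following.

\begin{thm}[Gappo--Sargsyan \cite{GS}]\label{main}
If $V$ is self-iterable and $\lambda$ is an inaccessible limit of Woodin cardinals, then the derived model at $\lambda$ satisfies $\mathsf{AD}_{\R}+$``$\Theta$ is regular.''
\end{thm}

No result of \cite{GS} or \cite{SarTr} is assumed, but several ideas come from there. Lemmas \ref{tail}, \ref{ub} and \ref{capture} are versions for countable hulls of results in \cite{SarTr}. The idea of making a given real generic in a low window, and then iterating on to recover the derived model, is from \cite{GS}, and the proof of Lemma \ref{bounded} adapts the final argument of that paper. Iterating to make all reals generic goes back to Woodin. Realizable iterations of countable hulls, and the independence of a derived model from the iteration producing it, appear in Steel's \cite{St07, St08}.

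\section{Self-iterability}

All iteration trees are normal: the lengths of the extenders increase, and each extender is applied to the earliest possible model. The extenders are short, and the length of each is equal to its strength and is inaccessible in the model from which it is taken. We identify a tree with its order and its sequence of extenders. The Unique Branch Hypothesis, $\mathsf{UBH}$, says that no tree on $V$ has two cofinal wellfounded branches.

We write $\pi\T$ for the copy of $\T$ by an elementary embedding $\pi$. Recall that $(\sigma\circ\pi)\T=\sigma(\pi\T)$, and that the copy maps embed the models of $\T$ into those of $\pi\T$ and commute with the iteration maps. In particular, if $\pi\T$ has wellfounded models then so does $\T$. For a strategy $\Psi$, the pullback $\Psi^\pi$ is the strategy followed by $\T$ exactly when $\pi\T$ follows $\Psi$.

\begin{dfn}[\cite{SarTr}]\label{gub}
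An iteration strategy $\Psi$ for $V$ is \emph{generically universally Baire} if there are a formula $\phi$ and $F\subseteq\mathrm{Ord}$ with the following property. Let $\kappa$ be inaccessible, let $N$ be countable and transitive, and let
\[
\pi\colon N\to W_\kappa=(V_\kappa,\in,F\cap\kappa,\Psi\rest V_\kappa)
\]
be elementary. Let $k\in V$ be $N$-generic for a poset in $N$, and let $\T\in N[k]$ be an iteration tree on $V_\delta^N$, where $\delta$ is inaccessible in $N$. Then
\begin{enumerate}
\item[(a)] $\T$ follows $\Psi^\pi$ if and only if $N[k]\models\phi[\T]$, and
\item[(b)] if $\T$ follows $\Psi^\pi$ and has limit length, then $\Psi^\pi(\T)\in N[k]$.
\end{enumerate}
Here $\phi$ may mention $N$ and its predicates. $V$ is \emph{self-iterable} if it has such a strategy and $\mathsf{UBH}$ holds in all set generic extensions.
\end{dfn}

For the rest of the paper, fix $\lambda$ as in Theorem \ref{main} and $\Psi,\phi,F$ as above. We will use only $\mathsf{UBH}$ in $V$ and the case $\kappa=\lambda$ of the definition. Fix also $\rho$ of cofinality $>\lambda$ such that $V_\rho\prec_{\Sigma_n}V$ for a sufficiently large $n$. A countable tree based on $V_\lambda$ then has wellfounded models on $V$ if and only if it does on $V_\rho$, and its models on $V_\rho$ are the images of $V_\rho$.

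\begin{dfn}
A \emph{hull} is a countable transitive set $P$ with a distinguished element $W^P$ for which there is an elementary $\pi\colon P\to V_\rho$ with $\pi(W^P)=W_\lambda$. Any such $\pi$ is a \emph{realization} of $P$. We write $\lambda^P$ for the height of $W^P$. An \emph{embedding of hulls} $P\to Q$ is an elementary map sending $W^P$ to $W^Q$. A countable tree on $P$, based on $W^P$, is \emph{good} if it follows $\Psi^\pi$ for every realization $\pi$ of $P$.
\end{dfn}

Good trees have wellfounded models, and a normal extension of a good tree by one extender is good. The copy of a good tree by an embedding of hulls is good, because realizations compose with such embeddings.

A \emph{window} of $P$ is a pair $w=(\eta,\delta)$ with $\eta<\delta<\lambda^P$ and $\delta$ Woodin in $P$. We put $\bar w=(0,\delta)$, and write $w<(\eta',\delta')$ if $\delta\leq\eta'$. A tree is \emph{in} $w$ if it is based on $V_\delta^P$ and its critical points are greater than $\eta$. It is \emph{below} $w$ if it is based on $V_\eta^P$, and \emph{above} $w$ if its critical points are greater than $\delta$. If $\cS$ is below $w$ and has iteration map $i$, then its extenders have length at most $i(\eta)$. So $\cS\conc\U$ is normal for every tree $\U$ in $i(w)$.

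A \emph{small extension} of $P$ is a model $W^P[k]$, where $k\in V$ is $P$-generic for a poset in $W^P$. Definition \ref{gub} gives the following at once.
\begin{itemize}
\item[$(*)$] Let $\T\in W^P[k]$ be a tree in a window of $P$. Then $\T$ is good if and only if it follows $\Psi^\pi$ for some realization $\pi$, if and only if $W^P[k]\models\phi[\T]$. If $\T$ is good and has limit length, then there is exactly one cofinal branch $b$ for which $\T\conc b$ is good, and $b\in W^P[k]$.
\end{itemize}

\begin{lem}\label{real}
The last model $Q$ of a good tree $\T$ on a hull $P$ is a hull, with $W^Q$ the image of $W^P$.
\end{lem}
\begin{proof}
Let $\pi$ realize $P$, and let $j\colon V\to V'$ be the iteration map of $\pi\T$. The last copy map embeds $(Q,W^Q)$ elementarily into $(j(V_\rho),j(W_\lambda))$. Since $Q$ is countable in $V'$, absoluteness gives such an embedding in $V'$. As $j$ fixes $(Q,W^Q)$, elementarity gives a realization of $Q$.
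\end{proof}

The next lemma says that an iterate computes the tail of the strategy correctly. It is the only place where $\mathsf{UBH}$ is used.

\begin{lem}\label{tail}
Let $\cS=\cS_0\conc\cS_1$ be a good tree on a hull $P$ with last model $Q$. Suppose that $\cS_0$ is below a window $w$ and has iteration map $i_0\colon P\to N$, and that $\cS_1$ is above $i_0(w)$. Let $\U$ be a tree in $i_0(w)$ that lies in a small extension of $Q$. Then $\U$ is good on $Q$ if and only if $\cS_0\conc\U$ is good on $P$.
\end{lem}
\begin{proof}
Suppose $\U$ is good on $Q$, but $\cS_0\conc\U$ does not follow $\Psi^\pi$ for some realization $\pi$. By $\mathsf{UBH}$, every countable tree on $V$ with wellfounded models follows $\Psi$. So copying $\cS_0\conc\U$ by $\pi$ produces an illfounded model on $V$, and hence on $V_\rho$. Collapse a countable elementary submodel of a large $H_\chi$ containing all these objects. This gives an embedding of hulls $\tau\colon P\to P'$ such that copying $\cS_0\conc\U$ by $\tau$ produces an illfounded model on $P'$.

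The tree $\tau\cS$ is good. Let $N'$ and $Q'$ be the last models of $\tau\cS_0$ and $\tau\cS$. Let $\tau_0\colon N\to N'$ and $\tau_1\colon Q\to Q'$ be the copy maps, and let $e\colon N\to Q$ and $e'\colon N'\to Q'$ be the iteration maps. By Lemma \ref{real}, $\tau_1$ is an embedding of hulls, so $\tau_1\U$ is good on $Q'$. Since $\cS_1$ is above $i_0(w)$, we have $e\U=\U$, and so
\[
\tau_1\U=(\tau_1\circ e)\U=(e'\circ\tau_0)\U=e'(\tau_0\U).
\]
Thus $\tau_0\U$ has wellfounded models on $N'$. But $\tau(\cS_0\conc\U)=\tau\cS_0\conc\tau_0\U$, a contradiction.

Conversely, suppose $\cS_0\conc\U$ is good. We show by induction that the initial segments of $\U$ are good on $Q$. Only limit stages $\gamma<\mathrm{lh}(\U)$ need an argument. Let $b$ be the branch of $\U\rest\gamma$ given by $(*)$ for $Q$. By the first part, $\cS_0\conc(\U\rest\gamma)\conc b$ is good. So $b$ is the branch that $\U$ takes at $\gamma$.
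\end{proof}

Now let $P$ be a hull and let $g\in V$ be $P$-generic for $\Coll(\omega,{<}\lambda^P)$. We compute $\R^*$, $\HC$ and $\Hom^*$ in $P[g]$, and identify subsets of $\HC$ with their sets of real codes. A set is then projective in $A$ when it is definable with parameters over $(\HC,\in,A)$. For a window $w$, let
\[
\Sigma^P_w=\{\T\in\HC\mid\T\text{ is a good tree in $w$ with a last model}\}.
\]
By $(*)$, this set is definable in $P[g]$ from $W^P$ and $w$.

\begin{lem}\label{ub}
$\Sigma^P_w\in\Hom^*$ for every window $w=(\eta,\delta)$ of $P$.
\end{lem}
\begin{proof}
Choose $\alpha<\lambda^P$ such that $V_\delta^P$ is countable in $P[g\rest\alpha]$. In that model, let $T_1$ be the tree of attempts to build
\begin{itemize}
\item a real $y$,
\item a countable transitive $N$ and an elementary $\tau\colon N\to W^P$ with $V_\delta^P\cup\{V_\delta^P\}\subseteq\mathrm{ran}(\tau)$, and
\item a generic extension $N[k]$ that contains $y$ and satisfies ``$y$ codes a tree in $w$ which has a last model and satisfies $\phi$.''
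\end{itemize}
Define $T_0$ in the same way, with the statement in quotation marks negated.

Fix a realization $\pi$ of $P$. For $\tau$ as above, $\pi\circ\tau$ agrees with $\pi$ on $V_\delta^P$, so the two maps copy trees in $w$ in the same way. Apply Definition \ref{gub}(a) to $\pi\circ\tau$. It shows that, in $V$, every real in $p[T_1]$ codes a tree in $w$ that has a last model and follows $\Psi^\pi$, and that no real in $p[T_0]$ does. In particular the projections are disjoint.

If $y$ lies in a small extension of $P$, then taking $N=W^P$ and $\tau=\mathrm{id}$ shows that $y\in p[T_0]\cup p[T_1]$ in $V$. By absoluteness, $(T_0,T_1)$ is $\lambda^P$-absolutely complementing in $P[g\rest\alpha]$. By $(*)$, $p[T_1]\cap\R^*$ is the set of codes for $\Sigma_w^P$.
\end{proof}

\section{Proof of the main theorem}

We use Woodin's extender algebra in the following form; see \cite{Farah}.

\begin{fact}\label{ea}
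Let $N$ be a countable transitive model of enough of $\mathsf{ZFC}$, and let $w=(\eta,\delta)$ with $\eta<\delta$ and $\delta$ Woodin in $N$. There are a poset $\B_w\subseteq V_\delta^N$ and a $\B_w$-name $\dot x$ for a real, definable in $N$ from $w$, such that the generic filter is definable from the value of $\dot x$ and the following holds. Given an $(\omega_1+1)$-strategy for trees on $N$ in $w$ and a real $x$, there is a countable tree in $w$ following the strategy, with iteration map $j\colon N\to N'$, such that $x=j(\dot x)[G]$ for an $N'$-generic $G\subseteq j(\B_w)$.
\end{fact}

In this situation we say that $x$ is generic over $N'$ for $j(\B_w)$. Keep $P$ and $g$ as in the previous section. Suppose that $\cS\in\HC$ is a good tree below $w$ with iteration map $i$, and that $x\in\R^*$. Then
\begin{itemize}
\item[$(**)$] there is a tree $\U$ in $i(w)$ such that $\cS\conc\U\in\Sigma^P_{\bar w}$ and $x$ is generic over the last model for the image of $\B_w$.
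\end{itemize}
Indeed, take a model $P[g\rest\alpha]$ that contains $x$, and in which $\cS$ and a sufficiently long rank initial segment of its last model are countable. By $(*)$, the good extensions of $\cS$ provide an $(\omega_1+1)$-strategy there, so Fact \ref{ea} applies.

\begin{lem}\label{capture}
For each $A\in\Hom^*$ there is $\alpha<\lambda^P$ such that $A$ is projective in $\Sigma^P_w$ for every window $w=(\eta,\delta)$ with $\eta>\alpha$.
\end{lem}
\begin{proof}
Let $A=p[T_1]\cap\R^*$, where $(T_0,T_1)$ is $\lambda^P$-absolutely complementing in $P[k]$ and $k=g\rest\alpha$. Let $\dot T\in P$ be a name for $T_1$, and let $c\in\R^*$ code $k$. Given $w$, let $D\in P$ be the set of conditions in $\B_w$ that force ``$\dot x=c'\oplus y'$, where $c'$ codes a set $k'$ such that $y'\in p[\dot T[k']]$.''

Let $y\in\R^*$. By $(**)$, some tree in $\Sigma_w^P$, with iteration map $j\colon P\to N$, makes $c\oplus y$ generic. Take any such tree and let $G\subseteq j(\B_w)$ be the generic filter. Since $\eta>\alpha$, the map $j$ lifts to $j\colon P[k]\to N[k]$. We have $p[T_0]\subseteq p[j(T_0)]$ and $p[T_1]\subseteq p[j(T_1)]$, and by absoluteness $j(T_0)$ and $j(T_1)$ have disjoint projections. Hence
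\[
y\in A\iff y\in p[j(T_1)]\iff G\cap j(D)\neq\emptyset .
\]
The sets $j(\B_w)$, $j(\dot x)$, $j(D)$ and $\wp(j(\B_w))^N$ can be computed by applying the tree to $V_\nu^P\in\HC$, where $\nu$ is the least inaccessible of $P$ above $\delta$. So this defines $A$ over $(\HC,\in,\Sigma_w^P)$.
\end{proof}

Working in $P[g]$, let $M=L(\R^*,\Hom^*)$, and let $\theta$ be the supremum of the Wadge ranks of the sets in $\Hom^*$. For $A\in\Hom^*$, let $o(A)$ be the supremum of the Wadge ranks of the sets projective in $A$.

Given countably many sets in $\Hom^*$, the chain condition of the collapse puts a sequence of trees representing them into a single $P[g\rest\alpha]$. So their join is in $\Hom^*$, and a universal $\boldsymbol{\Sigma}^1_1$ set relative to the join has larger Wadge rank than all of them. It follows that $\theta$ is a limit ordinal of uncountable cofinality in $P[g]$, and that $o(A)<\theta$ for all $A\in\Hom^*$.

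The sets $\Hom^*$ and $\Sigma_w^P$ depend only on $P$ and $\R^*$. By homogeneity, a statement about these sets, $\R^*$ and parameters $a\in P$ that holds in $P[g]$ is forced by the empty condition. So if $i\colon P\to Q$ is an embedding of hulls and $h\subseteq\Coll(\omega,{<}\lambda^Q)$ is $Q$-generic, then the corresponding statement about $i(a)$ holds in $Q[h]$. We call this \emph{transfer}.

\begin{lem}\label{iterate}
Let $w_0<w_1<w_2$ be windows of $P$ and let $x\in\R^*$. There are an embedding of hulls $i\colon P\to Q$ and a $Q$-generic $h\subseteq\Coll(\omega,{<}\lambda^Q)$ such that
\begin{enumerate}
\item $x$ is generic over $Q$ for $i(\B_{w_1})$,
\item $Q[h]$ and $P[g]$ have the same reals,
\item $\Sigma^Q_{i(w_0)}=\Sigma^P_{w_0}$, and $\Sigma^Q_{i(w_2)}$ is projective in $\Sigma^P_{\bar w_2}$,
\item $Q[h]$ and $P[g]$ have the same $\Hom^*$.
\end{enumerate}
\end{lem}
\begin{proof}
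Work in $V$, where $P[g]$ is countable. Extend the given windows to a sequence $w_0<w_1<w_2<\cdots$ cofinal in $\lambda^P$, and let $\R^*=\{x_n\mid n<\omega\}$ with $x_0=x$. We iterate in the odd windows and leave the even ones unused. Let $\cS_0$ be the trivial tree. Given $\cS_n$, with iteration map $i_n\colon P\to P_n$, use $(**)$ to extend it to a good tree $\cS_{n+1}\in\HC$ that makes $x_n$ generic in the window $i_n(w_{2n+1})$. If the union of the $\cS_n$ has limit length, it has only one cofinal branch, and we add that branch. The resulting tree is good, and its last model $Q$ is the direct limit of the $P_n$. By Lemma \ref{real}, its iteration map $i\colon P\to Q$ is an embedding of hulls.

The part of the tree after $\cS_n$ is above $i_n(w_{2n})$. So $i(w_{2n})=i_n(w_{2n})$, and $Q$ agrees with $P_n$ up to the top of this window. In particular each $x_n$ is generic over $Q$ for $i(\B_{w_{2n+1}})$, which gives (1). Each $i_n$ is continuous at the inaccessible $\lambda^P$, so the windows $i(w_{2n})$ are cofinal in $\lambda^Q$. Hence $V_\beta^Q\in\HC$ for all $\beta<\lambda^Q$.

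For (2), choose ordinals $\beta_n$ increasing to $\lambda^Q$ and $Q$-generic filters $h_n\subseteq\Coll(\omega,{<}\beta_n)$ in $\HC$ such that $h_n\subseteq h_{n+1}$ and $x_n\in Q[h_{n+1}]$. This is possible because some $x_m$ codes the pair $(h_n,x_n)$. So $x_n$ is generic over $Q[h_n]$ for a poset of size $<\lambda^Q$, and a long enough piece of the collapse absorbs that poset. The filter $h_{n+1}$ can be found in $P[g]$, since the relevant initial segment of $Q$ is countable there. By the $\lambda^Q$-chain condition, $h=\bigcup_n h_n$ is $Q$-generic, and the reals of $Q[h]$ are exactly the $x_n$.

The two models now have the same $\HC$, so Lemma \ref{tail} gives, for every $n$,
\[
\Sigma^Q_{i(w_{2n})}=\{\U\mid\U\text{ is in }i(w_{2n})\text{ and }\cS_n\conc\U\in\Sigma^P_{\bar w_{2n}}\}.
\]
The cases $n=0$ and $n=1$ give (3).

Finally, let $\Gamma$ be the $\Hom^*$ of $Q[h]$. By Lemma \ref{capture} for $Q$, each set in $\Gamma$ is projective in some $\Sigma^Q_{i(w_{2n})}$, and hence in $\Sigma^P_{\bar w_{2n}}$. By Lemma \ref{ub} and Theorem \ref{dmt}, $\Gamma\subseteq\Hom^*$. As $\Gamma$ is closed under complements and continuous preimages, Wadge's lemma makes it an initial segment of $\Hom^*$. Wadge ranks are the same in the two models, and by transfer the ranks of the sets in $\Gamma$ have supremum $i(\theta)\geq\theta$. So $\Gamma=\Hom^*$.
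\end{proof}

We come to the main lemma.

\begin{lem}\label{bounded}
Every function $f\colon\R^*\to\theta$ in $M$ is bounded in $\theta$.
\end{lem}
\begin{proof}
Suppose some $f\in M$ is cofinal. It is definable over some level $L_\beta(\R^*,\Hom^*)$ from $\Hom^*$, an ordinal, a real and a member of $\Hom^*$. By Lemma \ref{capture}, we may take the last parameter to be $\Sigma^P_{w_0}$ for a window $w_0$. We may drop the real parameter by making it part of the argument of $f$, assigning the value $0$ wherever the definition fails to give an ordinal below $\theta$. Among the cofinal functions definable in this way from $\Hom^*$, $\Sigma^P_{w_0}$ and an ordinal, let $f$ be the one with the least definition, comparing levels $\beta$ first. Then $f$ is definable in $P[g]$ from $\Hom^*$ and $\Sigma^P_{w_0}$ alone.

Fix a window $w_1>w_0$, and let $Y$ be the set of $y\in\R^*$ that are generic over $P$ for $\B_{w_1}$. For $y\in Y$, the model $P[g]$ is a Levy collapse extension of $P[y]$. By homogeneity the empty condition of that collapse decides $f(y)$, and so a condition in $\B_{w_1}$ determines $f(y)$. Thus $f[Y]$ is countable in $P[g]$, and therefore bounded in $\theta$. By Lemma \ref{capture}, there is a window $w_2>w_1$ such that
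\begin{equation}\label{bound}
f(y)<o(\Sigma^P_{w_2})\quad\text{for all $y\in\R^*$ generic over $P$ for $\B_{w_1}$.}
\end{equation}

Now let $x\in\R^*$ be arbitrary, and take $i\colon P\to Q$ and $h$ from Lemma \ref{iterate}. The model $Q[h]$ has the same reals and the same $\Hom^*$ as $P[g]$, it has at least as many ordinals, and $\Sigma^Q_{i(w_0)}=\Sigma^P_{w_0}$. So the definition of $f$ yields the same function in $Q[h]$. Since $x$ is generic over $Q$ for $i(\B_{w_1})$, transferring \eqref{bound} gives
\[
f(x)<o(\Sigma^Q_{i(w_2)})\leq o(\Sigma^P_{\bar w_2})<\theta .
\]
The ordinal $o(\Sigma^P_{\bar w_2})$ does not depend on $x$. So $f$ is bounded, a contradiction.
\end{proof}

\begin{cor}\label{all}
$\wp(\R^*)\cap M=\Hom^*$, and $\theta=\Theta^M$.
\end{cor}
\begin{proof}
Suppose $A\in M$ is a set of reals outside $\Hom^*$. By Wadge's lemma, every set in $\Hom^*$ is a continuous preimage of $A$. Since continuous functions are coded by reals, $M$ has a map from $\R^*$ onto $\Hom^*$. Taking Wadge ranks contradicts Lemma \ref{bounded}. The second claim follows because $\Theta^M$ is the supremum of the Wadge ranks in $M$.
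\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{all} and Theorem \ref{dmt}, every set of reals in $M$ is Suslin in $M$. So $M\models\mathsf{AD}_{\R}$ by Theorem \ref{mw}. In $M$, every nonzero ordinal below $\Theta$ is a surjective image of the reals. If $\Theta$ were singular in $M$, there would thus be a cofinal map from $\R^*$ to $\Theta^M=\theta$ in $M$, contrary to Lemma \ref{bounded}.

Since $g$ was arbitrary, $P$ satisfies that $\Coll(\omega,{<}\lambda^P)$ forces the derived model to satisfy $\mathsf{AD}_{\R}+$``$\Theta$ is regular.'' By elementarity the same is true of $\lambda$ in $V_\rho$, and hence in $V$.
\end{proof}

\end{document}
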